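\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Christoffel formula\\ for kernel polynomials on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ be a nontrivial positive measure on the unit circle and let $d\nu=|G_{2m}|\,d\mu$, where $G_{2m}$ is a self-reciprocal polynomial of degree $2m$ such that $\zeta^{-m}G_{2m}(\zeta)\geq 0$ on the support of $\mu$. Bracciali, Mart\'{\i}nez-Finkelshtein, Sri Ranga and Veronese expressed the Christoffel--Darboux kernel $K_n(z,w;\nu)$, up to a factor depending on $w$, through a determinant of kernels of $\mu$. We derive their formula in a few lines from the reproducing property alone. The argument treats all $w\in\C$ at once, needs fewer hypotheses, and gives the factor explicitly.

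We also obtain a necessary and sufficient condition for this factor to be nonzero, and we write it as a product in the standard cases. Two examples close the paper.
\end{abstract}

\noindent Keywords: Orthogonal polynomials on the unit circle, Christoffel formulas, reproducing kernels.

\section{Introduction}\label{sec:intro}

Let $\mu$ be a finite positive measure on the unit circle $\T$ which is nontrivial, that is, has infinite support. Then
\[
\langle f,g\rangle_\mu:=\int_\T f(\zeta)\,\overline{g(\zeta)}\,d\mu(\zeta)
\]
is an inner product on the space $\Pi_k$ of polynomials of degree $\leq k$, for every $k\geq 0$. We write $\varphi_k(z;\mu)=\kappa_kz^k+\cdots$, $\kappa_k>0$, for the orthonormal polynomials (OPUC), and $\varphi_k^*(z;\mu):=z^k\,\overline{\varphi_k(1/\overline z;\mu)}$ for their reversals. A standard reference is \cite{Simon}.

The \textit{Christoffel--Darboux kernels} (\textit{CD kernels}) of $\mu$ are
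\[
K_k(z,w;\mu):=\sum_{j=0}^k\overline{\varphi_j(w;\mu)}\,\varphi_j(z;\mu),\qquad k\geq 0 .
\]
Expanding $q$ in the orthonormal basis gives their \textit{reproducing property}: for every $w\in\C$,
\begin{equation}\label{repro}
\langle K_k(\cdot,w;\mu),q\rangle_\mu=\overline{q(w)},\qquad q\in\Pi_k .
\end{equation}

When a measure on the real line is multiplied by a polynomial, the new orthogonal polynomials are given by Christoffel's determinant \cite[\S2.5]{Szego}. Analogues on $\T$ are due to Godoy and Marcell\'an \cite{GM} and to Ismail and Ruedemann \cite{IR}; see also \cite{AMT} for biorthogonal Laurent polynomials. Bracciali, Mart\'{\i}nez-Finkelshtein, Sri Ranga and Veronese \cite{BMRV} found a formula of this type in which both sides involve only CD kernels. The purpose of this paper is to give a simpler proof of it.

The setting is that of \cite{BMRV}. Fix integers $m\geq 1$ and $n\geq 0$, and put $N:=n+2m$. Let $G_{2m}$ be a self-reciprocal polynomial of exact degree $2m$ with $\zeta^{-m}G_{2m}(\zeta)\geq 0$ on $\supp(\mu)$, and consider the nontrivial positive measure
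\begin{equation}\label{nu}
d\nu(\zeta):=\zeta^{-m}G_{2m}(\zeta)\,d\mu(\zeta),\qquad \zeta\in\T .
\end{equation}
List the zeros of $G_{2m}$, with multiplicity, as $z_1,\dots,z_{2m}$. If the point $z_i$ already occurs $s$ times among $z_1,\dots,z_{i-1}$, we agree to read $f(z_i)$ as $f^{(s)}(z_i)$. Thus a polynomial $f$ is divisible by $G_{2m}$ if and only if $f(z_i)=0$ for $i=1,\dots,2m$.

\begin{definition}\label{def}
A set of polynomials $\mathcal P=\{p_0,p_1,\dots,p_{2m}\}$ is \textit{weakly admissible} if
\begin{equation}\label{range}
p_j\in\spn\big\{z^r:\ \max\{0,j-m\}\leq r\leq\min\{j,m\}\big\},\qquad j=0,\dots,2m .
\end{equation}
Following \cite{BMRV}, it is \textit{admissible} if, moreover, $p_0=1$, $p_{2m}=z^m$, no $p_j$ is the zero polynomial, and at least one of these conditions holds:
\begin{align}
&\deg p_j<j, && 1\leq j\leq 2m; \label{A}\\
&\deg p_j<m, && 1\leq j\leq 2m-1; \label{B}\\
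&p_j(0)=0, && 1\leq j\leq 2m. \label{Cc}
\end{align}
\end{definition}

\begin{theo}\label{thm1}
Let $\mathcal P$ be weakly admissible, and set
\[
Q_j(z,w):=p_j(z)\,K_{N-j}(z,w;\mu),\qquad \widetilde p_j(t):=t^m p_j(1/t),\qquad j=0,\dots,2m .
\]
Then, for all $z,w\in\C$,
\begin{equation}\label{main}
\det\begin{pmatrix}
Q_0(z,w)&\dots&Q_{2m}(z,w)\\
Q_0(z_1,w)&\dots&Q_{2m}(z_1,w)\\
\vdots&&\vdots\\
Q_0(z_{2m},w)&\dots&Q_{2m}(z_{2m},w)
\end{pmatrix}
=C_n(\overline w)\,G_{2m}(z)\,K_n(z,w;\nu),
\end{equation}
where
\begin{equation}\label{const}
C_n(\overline w):=\det\begin{pmatrix}
\widetilde p_0(\overline w)&\dots&\widetilde p_{2m}(\overline w)\\
Q_0(z_1,w)&\dots&Q_{2m}(z_1,w)\\
\vdots&&\vdots\\
Q_0(z_{2m},w)&\dots&Q_{2m}(z_{2m},w)
\end{pmatrix}
\end{equation}
is a polynomial in $\overline w$ of degree $\leq(2m+1)(n+m)-n$.
\end{theo}

This contains the main result of \cite{BMRV}, namely its Theorem~1.1,\footnote{Statements of \cite{BMRV} are cited as they appear in the arXiv version.} which asserts for admissible $\mathcal P$ that \eqref{main} holds with some polynomial $C_n$ of degree $\leq(2m+1)(n+m)$. Our convention on multiple zeros is that of \cite[Remark~1.1]{BMRV}. Without it, a multiple zero makes both determinants vanish, and \eqref{main} holds trivially.

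The only earlier proof known to us is the one in \cite{BMRV}. It characterizes the CD kernel, up to a constant, by orthogonality with respect to the complex measure $(1-\overline w\zeta)\,d\mu(\zeta)$. It takes four lemmas, relies on the Christoffel--Darboux formula and on the location of the zeros of OPUC, and handles $|w|\geq1$ and $|w|\leq1$ separately. We use \eqref{repro} instead. Since \eqref{repro} determines the kernel together with its normalization, no degenerate cases arise, and the value of $C_n$ comes out of the same computation.

The ingredients are familiar. Dividing a determinant by the polynomial whose zeros label its rows is the classical device of \cite[\S2.5]{Szego}, and our count of exponents is the one in \cite[Lemma~2.3]{BMRV}. Recognizing a quotient as the kernel of a weighted space by pairing it with polynomials is also standard; see, for instance, the last section of \cite{Le}.

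Formula \eqref{main} determines $K_n(\cdot,w;\nu)$ only when $C_n(\overline w)\neq0$. Whether this happens turns out not to depend on $G_{2m}$.

\begin{theo}\label{thm2}
Let $\mathcal P$ be weakly admissible and $w\in\C$. Then $C_n(\overline w)\neq0$ if and only if $Q_0(\cdot,w),\dots,Q_{2m}(\cdot,w)$ are linearly independent.
\end{theo}

\begin{coro}\label{cor}
Let $\mathcal P$ be admissible. Each of the following implies $C_n(\overline w)\neq0$:
\begin{enumerate}
\item[i)] $|w|\geq1$, \eqref{A} holds, and $\{Q_j(\cdot,w)\}_{j=1}^{2m}$ is linearly independent;
\item[ii)] $|w|\leq1$, \eqref{B} holds, and $\{Q_j(\cdot,w)\}_{j=0}^{2m-1}$ is linearly independent;
\item[iii)] $|w|\leq1$, \eqref{Cc} holds, and $\{Q_j(\cdot,w)\}_{j=1}^{2m}$ is linearly independent.
\end{enumerate}
\end{coro}

\begin{remark}\label{rem}
Parts i) and ii) are those of \cite[Theorem~1.2]{BMRV}. Part iii) is printed there, for $w\neq 0$, with $Q_j(\cdot,1/\overline w)$ in place of $Q_j(\cdot,w)$, and in that form it fails; see Example~\ref{ex2}. The argument given there concerns the polynomials $\widehat Q_j$ built from the reflected set $\widehat p_j(z)=z^j\,\overline{p_j(1/\overline z)}$. With $\widehat Q_j(\cdot,1/\overline w)$ the hypothesis is equivalent to ours, because the symmetry $K_k(z,w;\mu)=(\overline wz)^k\,\overline{K_k(1/\overline z,1/\overline w;\mu)}$ gives
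\[
Q_j(z,w)=\overline w^{\,N-j}z^N\,\overline{\widehat Q_j(1/\overline z,1/\overline w)} .
\]
\end{remark}

For the sets $p_j=z^{\lfloor j/2\rfloor}$ and $p_j=z^{\lceil j/2\rceil}$ it is shown in \cite[Corollary~1.5]{BMRV} that $C_n$ has no zeros on $\T$. For these sets, and some others, all the zeros of $C_n$ can be found.

\begin{prop}\label{prop}
Let $p_j(z)=z^{r_j}$, where $r_0=0$, $r_{2m}=m$ and $e_j:=r_{j+1}-r_j\in\{0,1\}$. For $0\leq j<2m$ put $\psi_j:=\varphi_{N-j}(\cdot;\mu)$ if $e_j=0$, and $\psi_j:=\varphi^*_{N-j}(\cdot;\mu)$ if $e_j=1$. Then $\mathcal P$ is weakly admissible and
\begin{equation}\label{product}
C_n(\overline w)=D_n\prod_{j=0}^{2m-1}\overline{\psi_j(w)},\qquad
D_n:=\det\big((p_j\psi_j)(z_i)\big)_{1\leq i\leq2m,\ 0\leq j<2m}\neq0 .
\end{equation}
In particular, $C_n(\overline w)\neq0$ for $|w|=1$.
\end{prop}

All these statements are proved in Section~\ref{sec:proofs}, starting with Theorem~\ref{thm1}. Section~\ref{sec:examples} treats the Lebesgue measure and a Bernstein--Szeg\H{o} measure.

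\section{Proof of the determinantal formula}\label{sec:proofs}

Throughout this section $w\in\C$ is fixed, and we abbreviate $K_k:=K_k(\cdot,w;\mu)$ and $Q_j:=Q_j(\cdot,w)$.

\begin{lema}\label{lemma}
Let $\mathcal P$ be weakly admissible and $c_0,\dots,c_{2m}\in\C$. If $S=\sum_j c_jQ_j$ is divisible by $G_{2m}$, then
\[
S=c\;G_{2m}\,K_n(\cdot,w;\nu),\qquad\text{where}\quad c=\sum_j c_j\,\widetilde p_j(\overline w).
\]
\end{lema}

\begin{proof}
Let $q\in\Pi_n$. If $z^r$ occurs in $p_j$, then $0\leq m-r\leq2m-j$ by \eqref{range}, so $z^{m-r}q\in\Pi_{N-j}$. As $|z|=1$ on $\T$, \eqref{repro} yields
\[
\langle z^rK_{N-j},z^mq\rangle_\mu=\langle K_{N-j},z^{m-r}q\rangle_\mu=\overline w^{\,m-r}\,\overline{q(w)} .
\]
By linearity, $\langle Q_j,z^mq\rangle_\mu=\widetilde p_j(\overline w)\,\overline{q(w)}$. Since $\deg p_j\leq j$, we have $S\in\Pi_N$, so $S=G_{2m}A$ with $A\in\Pi_n$. Then, by \eqref{nu},
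\[
\langle A,q\rangle_\nu=\langle S,z^mq\rangle_\mu=c\,\overline{q(w)}=\langle c\,K_n(\cdot,w;\nu),q\rangle_\nu .
\]
This holds for every $q\in\Pi_n$, and hence $A=c\,K_n(\cdot,w;\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The matrices in \eqref{main} and \eqref{const} have the same cofactors $c_0,\dots,c_{2m}$ along the first row. So the left hand side of \eqref{main} is $S=\sum_jc_jQ_j$, while $C_n(\overline w)=\sum_jc_j\widetilde p_j(\overline w)$. Each $S(z_i)$ is a determinant with two equal rows. Therefore $G_{2m}$ divides $S$, and Lemma~\ref{lemma} gives \eqref{main}.

In column $j$ of \eqref{const} the entries are polynomials in $\overline w$ of degree $\leq N-j$, and the top one has degree $\leq N-j-n$. Hence $\deg C_n\leq\sum_{j=0}^{2m}(N-j)-n=(2m+1)(n+m)-n$.
\end{proof}

The proof of the Christoffel formula is now complete. The rest of the section deals with the vanishing of $C_n$.

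\begin{proof}[Proof of Theorem~\ref{thm2}]
If the $Q_j$ are linearly dependent, the left hand side of \eqref{main} is zero for all $z$. Since $K_n(w,w;\nu)>0$, the polynomial $G_{2m}K_n(\cdot,w;\nu)$ is nonzero, so $C_n(\overline w)=0$.

Conversely, if $C_n(\overline w)=0$, the matrix in \eqref{const} annihilates a nonzero column vector $(c_0,\dots,c_{2m})^T$. Its last $2m$ rows say that $G_{2m}$ divides $S=\sum_jc_jQ_j$, and its first row says that $c=0$ in Lemma~\ref{lemma}. Thus $S=0$.
\end{proof}

The two remaining proofs use two classical facts about $\varphi_k=\varphi_k(\cdot;\mu)$; see \cite[\S1.7 and \S2.2]{Simon}. First, the zeros of $\varphi_k$ lie in the open unit disk $\D$, so that $\varphi_k^*$ has none in $\overline{\D}$. Second, for $k\geq1$,
\begin{equation}\label{steps}
K_k-K_{k-1}=\overline{\varphi_k(w)}\,\varphi_k,\qquad
K_k-\overline wzK_{k-1}=\overline{\varphi^*_k(w)}\,\varphi^*_k .
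\end{equation}
The first identity is the definition of $K_k$, and the difference of the two is the Christoffel--Darboux formula. It follows that, for all $k\geq 0$,
\begin{equation}\label{ends}
\deg K_k=k\quad\text{if } |w|\geq1,\qquad K_k(0)\neq0\quad\text{if } |w|\leq1 .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{thm2}, it is enough to check in each case that the omitted polynomial is not in the span of the others. By \eqref{ends}, in case i) $Q_0$ is the only one of degree $N$, and in case iii) it is the only one that does not vanish at the origin.

In case ii), let $h:=z^{m-1}(z-w)K_n$. If $j<2m$ and $z^r$ occurs in $p_j$, then $j-m\leq r\leq m-1$, so $z^{-r}h$ is a polynomial in $\Pi_{N-j}$ vanishing at $w$. By \eqref{repro}, $\langle Q_j,h\rangle_\mu=0$. On the other hand, as in \cite[Lemma~2.1]{BMRV},
\[
\Re\langle Q_{2m},h\rangle_\mu=\int_\T|K_n(\zeta)|^2\,\Re(1-\overline w\zeta)\,d\mu(\zeta)>0,
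\]
since the integrand is nonnegative and has finitely many zeros on $\T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Condition \eqref{range} holds because $0\leq r_j\leq j$ and $0\leq m-r_j\leq2m-j$. For $0\leq j<2m$, the identities \eqref{steps} and $\widetilde p_j(t)=t^{m-r_j}$ give
\[
Q_j-\overline w^{\,e_j}Q_{j+1}=\overline{\psi_j(w)}\,p_j\psi_j,\qquad
\widetilde p_j(\overline w)-\overline w^{\,e_j}\,\widetilde p_{j+1}(\overline w)=0 .
\]
In \eqref{const}, subtract $\overline w^{\,e_j}$ times column $j+1$ from column $j$, for $j=0,1,\dots,2m-1$ in this order. The first row becomes $(0,\dots,0,1)$, and expanding along it gives the product in \eqref{product}.

To see that $D_n\neq0$, take $w=1$. By \eqref{ends}, the lowest and the highest exponents in $Q_j$ are exactly $r_j$ and $N-j+r_j$. This range loses one endpoint when $j$ increases by $1$, so each $Q_j$ contains a power of $z$ absent from all the later ones. The $Q_j$ are therefore linearly independent, and $C_n(1)\neq0$ by Theorem~\ref{thm2}. The last assertion follows since no $\psi_j$ vanishes on $\T$.
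\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}\label{ex1}
Let $d\mu(\zeta)=|d\zeta|/(2\pi)$, so that $\varphi_k(z;\mu)=z^k$. Take $m=1$, $z_1\neq z_2$ and $(p_0,p_1,p_2)=(1,1,z)$, as in \cite[Example~4.1]{BMRV}. Here $\psi_0=z^{n+2}$ and $\psi_1=1$, and Proposition~\ref{prop} gives
\[
C_n(\overline w)=\overline w^{\,n+2}\big(z_1^{n+2}-z_2^{n+2}\big).
\]
Performing the same column operations in \eqref{main} and cancelling $\overline w^{\,n+2}$, we obtain
\[
G_2(z)\,K_n(z,w;\nu)=\frac{1}{z_1^{n+2}-z_2^{n+2}}\,
\det\begin{pmatrix}
z^{n+2}&1&z\,K_n(z,w;\mu)\\
z_1^{n+2}&1&z_1K_n(z_1,w;\mu)\\
z_2^{n+2}&1&z_2K_n(z_2,w;\mu)
\end{pmatrix}.
\]
By continuity, this is valid also at $w=0$.
\end{example}

\begin{example}\label{ex2}
For $0<a<1$, consider the Bernstein--Szeg\H{o} measure
\[
d\mu(\zeta)=\frac{1-a^2}{|\zeta-a|^2}\,\frac{|d\zeta|}{2\pi}.
\]
By Poisson's formula, $\langle1,q\rangle_\mu=\overline{q(a)}$ for every polynomial $q$, so $K_k(\cdot,a;\mu)\equiv1$ for all $k$. Take $m=1$ and $(p_0,p_1,p_2)=(1,z,z)$, which is admissible and satisfies \eqref{Cc}. Then $Q_1(z,a)=Q_2(z,a)=z$, and $C_n(a)=0$ by Theorem~\ref{thm2}. However, by \eqref{ends}, the polynomials $Q_1(\cdot,1/a)$ and $Q_2(\cdot,1/a)$ have degrees $n+2$ and $n+1$, and so they are linearly independent. Hence $w$ cannot be replaced by $1/\overline w$ in the independence hypothesis of Corollary~\ref{cor}, iii).
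\end{example}

\begin{thebibliography}{9}

\bibitem{AMT}
G.~Ariznabarreta, M.~Ma\~nas and A.~Toledano, CMV biorthogonal Laurent polynomials: Christoffel formulas for Christoffel and Geronimus perturbations, arXiv:1610.02008.

\bibitem{BMRV}
C.F.~Bracciali, A.~Mart\'{\i}nez-Finkelshtein, A.~Sri Ranga and D.O.~Veronese, Christoffel formula for kernel polynomials on the unit circle, \textit{J. Approx. Theory} 235 (2018), 46--73; arXiv:1701.04995.

\bibitem{GM}
E.~Godoy and F.~Marcell\'an, An analog of the Christoffel formula for polynomial modification of a measure on the unit circle, \textit{Boll. Un. Mat. Ital. A} (7) 5 (1991), 1--12.

\bibitem{IR}
M.E.H.~Ismail and R.W.~Ruedemann, Relation between polynomials orthogonal on the unit circle with respect to different weights, \textit{J. Approx. Theory} 71 (1992), 39--60.

\bibitem{Le}
T.~Le, Inner functions in weighted Hardy spaces, arXiv:1912.05715.

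\bibitem{Simon}
B.~Simon, \textit{Orthogonal Polynomials on the Unit Circle. Part 1: Classical Theory}, Amer. Math. Soc. Colloq. Publ., vol.~54, Providence, RI, 2005.

\bibitem{Szego}
G.~Szeg\H{o}, \textit{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ., vol.~23, Providence, RI, 1975.

\end{thebibliography}

\end{document}
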